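\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Z}{\mathbb{Z}}

\title{Higher Minors and the Failure of Mader's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nevo defined minors of simplicial complexes and asked whether a complex
with more $d$-faces than the cyclic $(2d+1)$-polytope on the same $n$
vertices must have the Van Kampen--Flores complex as a minor. The
polytope has $O(n^d)$ such faces. For every $d\geq 2$ we construct
$d$-complexes with $\Omega(n^{d+1/2})$ $d$-faces that do not even have
the boundary of the $(d+1)$-simplex as a minor. No other finite list of
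complexes with nonzero mod $2$ Van Kampen obstruction repairs the
statement: there are $d$-complexes with $\Omega(n^{d+1/5})$ $d$-faces in
which every minor carrying a $d$-cycle has $n^{\Omega(1)}$ faces. The
proofs apply nonpositive curvature to $2$-dimensional slices.

We also answer negatively, for every $d\geq 3$ and with polytopal
examples, Nevo's question on the $d$-skeleton of a $2d$-sphere with one
missing face added.
\end{abstract}

\section{Introduction}\label{secIntro}
By a theorem of Mader \cite{Mader}, a graph on $n$ vertices which
excludes a fixed minor has $O(n)$ edges. In particular, the sparsity of
planar graphs can be traced to a single excluded minor, $K_5$. Nevo
\cite{Nevo} extended the minor relation to simplicial complexes and asked
whether the same explanation is available in higher dimensions. We show
that it is not.

All complexes are finite, and $f_i(K)$ is the number of $i$-dimensional
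faces of $K$. A \emph{missing face} is an inclusion-minimal set of
vertices which is not a face. The identification of two vertices $u,v$ of
$K$ is an \emph{admissible contraction} if no missing face of dimension
at most $\dim K$ contains both of them. A \emph{deletion} replaces $K$ by
a subcomplex. If these two operations lead from $K$ to a copy of $H$,
then $H$ is a \emph{minor} of $K$, written $H<K$.

As in \cite{Nevo}, $H(d+1)$ denotes the Van Kampen--Flores complex, that
is, the $d$-skeleton of the $(2d+2)$-simplex. It contains
$\partial\Delta^{d+1}$, the boundary of the $(d+1)$-simplex. Nevo proved
that a complex with an $H(d+1)$ minor does not embed in $S^{2d}$
\cite[Corollary 1.2]{Nevo}, and posed the following two questions
\cite[Problems 6.2 and 6.4]{Nevo}. Here $C(2d+1,n)$ is the boundary of
the cyclic $(2d+1)$-polytope with $n$ vertices. It has $O(n^d)$ faces of
dimension $d$.
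\begin{itemize}
\item[(A)] Let $K$ have $n$ vertices and $f_d(K)>f_d(C(2d+1,n))$. Must
$H(d+1)$ be a minor of $K$?
\item[(B)] Let $T$ be a missing $d$-face of a triangulated $2d$-sphere
$S$. Must $H(d+1)$ be a minor of $\skel_d(S)\cup\{T\}$?
\end{itemize}
Both answers are positive for $d=1$, and later results support them in
general. A positive answer to (A) would bound the number of $d$-faces of
a complex in $S^{2d}$ by $O(n^d)$, and this bound is now known. The
Gr\"unbaum--Kalai--Sarkaria inequality
\begin{equation}\label{eqGKS}
f_d(K)\leq (d+2)f_{d-1}(K)
\end{equation}
is due to Adiprasito \cite{Adiprasito} for PL embeddings, and to
Adiprasito and Hakavuori \cite{AH} for all $d$-complexes whose mod $2$
Van Kampen obstruction vanishes. The complex in (B) does not embed in
$S^{2d}$ when $S$ is a PL sphere \cite{NW}, and it has an $H(d+1)$ minor
when $S=C(2d+1,n)$; see \cite{Gundert,NW}.

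Our first result is a local obstruction to minors. In a $d$-complex the
link of a $(d-2)$-face is a graph. Define the \emph{link girth} of the
complex to be the length of a shortest cycle in any of these graphs.

\begin{thm}\label{thmGirth}
Let $d\geq 2$. A $d$-complex of link girth at least $6$ does not have
$\partial\Delta^{d+1}$ as a minor.
\end{thm}

\begin{cor}\label{corDense}
For every $d\geq 2$ there are $d$-complexes on $n$ vertices with
\[
(1-o(1))\Big(\frac{n}{d+1}\Big)^{d+1/2}
\]
$d$-faces which have neither $\partial\Delta^{d+1}$ nor $H(d+1)$ as a
minor. Hence the answer to {\rm (A)} is negative for every $d\geq 2$.
\end{cor}

One may hope to save (A) by excluding further complexes, or by
multiplying the threshold by a constant. The next theorem rules out both.

\begin{thm}\label{thmAll}
For every $d\geq 2$ there is $c>0$ such that for all large $n$ there is a
$d$-complex $K_n$ on $n$ vertices with the following properties.
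\begin{itemize}
\item[(i)] $f_d(K_n)\geq c\,n^{d+1/5}$.
\item[(ii)] Every minor $H$ of $K_n$ with $H_d(H;\Z_2)\neq 0$ satisfies
$f_d(H)\geq c\,n^{1/(4d+4)}$.
\end{itemize}
\end{thm}

Thus, for $d\geq 2$, the analogue of Mader's theorem fails for
\emph{every} excluded $d$-complex that carries a mod $2$ cycle of top
dimension. This covers every $d$-complex $H$ with a nonzero mod $2$
obstruction to embedding in $S^{2d}$. Indeed, the deleted join of such an
$H$ carries a nonzero $(2d+1)$-cycle, hence so does $H*H$, and therefore
$H_d(H;\Z_2)\neq 0$. By (\ref{eqGKS}), the obstruction of $K_n$ itself is
nonzero for large $n$. By (ii), no minor of bounded size witnesses this.

\begin{thm}\label{thmSphere}
For every $d\geq 3$ there is a simplicial $(2d+1)$-polytope with $2d+8$
vertices whose boundary $S$ has a missing $d$-face $T$ such that $H(d+1)$
is not a minor of $\skel_d(S)\cup\{T\}$.
\end{thm}

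\noindent\textbf{Remarks}: (1) For $d=2$, Theorem \ref{thmGirth} is a
quick consequence of the classical asphericity of nonpositively curved
$2$-complexes. The exponent $5/2$ goes back to S\'os, Erd\H{o}s and Brown
\cite{SEB}, who showed that $\Theta(n^{5/2})$ is the extremal number of
triangles when triangulated $2$-spheres are excluded as subcomplexes.
Babson, Hoffman and Kahle \cite{BHK} found the same exponent for the
simple connectivity of random $2$-complexes. The additional step here is
that a minor determines the homotopy types of certain $2$-dimensional
slices, so that curvature can be used in every dimension. Wagner's
homological minors \cite{Wagner}, introduced with the same extremal
problem in view, are a weaker relation to which our obstructions do not
apply.

(2) Two things are not achieved. We do not determine the largest number
of $d$-faces of a complex with no $H(d+1)$ minor, and (B) remains open
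for $d=2$.

\medskip
Section \ref{secBackground} puts minors in a normal form and collects the
results we quote. In Section \ref{secSlices} we introduce slices and
prove Theorem \ref{thmGirth} and Corollary \ref{corDense}. Theorem
\ref{thmAll} is proved in Section \ref{secAll}, and Theorem
\ref{thmSphere} in Section \ref{secSpheres}. Section \ref{secOpen}
discusses the remaining gaps.

\section{Topological and metric background}\label{secBackground}
An edge $\{u,v\}$ of $K$ satisfies the \emph{Link Condition} if, for all
sets $G$ avoiding $u$ and $v$,
\begin{equation}\label{eqLink}
G\cup\{u\}\in K \ \text{ and }\ G\cup\{v\}\in K
\quad\Longrightarrow\quad G\cup\{u,v\}\in K .
\end{equation}
Equivalently, no missing face contains both $u$ and $v$. Identifying $u$
and $v$ to a vertex $w$ then gives a simplicial surjection
$c:K\to K/uv$. A \emph{contraction map} is a composition of such
surjections and of isomorphisms.

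The following lemma combines Remark (2) in the introduction of
\cite{Nevo} with an observation of Melikhov \cite[\S 1.D]{Melikhov}. We
include the proof.

\begin{lem}\label{lemNormal}
{\rm (a)} If $f:L\to H$ is a contraction map and $H'\subseteq H$ is a
subcomplex, then $f^{-1}(H')\to H'$ is a contraction map.

{\rm (b)} $H<K$ if and only if there are a subcomplex $L\subseteq K$ and
a contraction map $f:L\to H$.
\end{lem}

\begin{proof}
(a) It is enough to treat a single map $c:L\to L/uv$. If $w\notin H'$,
the restriction is an isomorphism. If $w\in H'$, then (\ref{eqLink})
holds in $c^{-1}(H')$, because the three sets appearing in it have the
same image.

(b) A contraction satisfying the Link Condition is admissible, which
gives one direction. For the other, consider an admissible contraction of
$u$ and $v$ in $K$. If $\dim K=0$ it amounts to deleting $u$, so assume
$\dim K>0$. Every missing face $M\supseteq\{u,v\}$ has $\dim K+2$
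vertices. For each such $M$ delete the maximal face $M\setminus\{v\}$,
and call the resulting complex $K'$. The faces $M\setminus\{u\}$ survive,
so identifying $u$ and $v$ gives the same result in $K'$ as in $K$.

The edge $\{u,v\}$ satisfies (\ref{eqLink}) in $K'$. To see this, let
$G\cup\{u\}$ and $G\cup\{v\}$ be in $K'$. If $G\cup\{u,v\}$ were not in
$K$, it would contain a missing face $M\supseteq\{u,v\}$, and would equal
$M$ by cardinality. Then $G\cup\{u\}$ would have been deleted. So
$G\cup\{u,v\}\in K$, and it lies in $K'$ because no deleted face
contains $v$.

Hence $H$ is reached from $K$ by deletions and by contractions satisfying
the Link Condition. Pull $H$ back along this sequence and use (a).
\end{proof}

A PL surjection of compact polyhedra with contractible point inverses is
a homotopy equivalence \cite{Cohen}. This has the following consequence.

\begin{lem}\label{lemFibres}
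Let $f:L\to H$ be a contraction map, and let $Y\subseteq|H|$ be a compact
subpolyhedron, not necessarily a subcomplex. Then $|f|^{-1}(Y)\to Y$ is a
homotopy equivalence.
\end{lem}

\begin{proof}
Preimages of compact subpolyhedra are compact subpolyhedra, so we may
assume that $f$ is a single map $c:L\to L/uv$. A point whose support
avoids $w$ has one preimage. Let $y$ have support $G\cup\{w\}$, with
$w\notin G$. Its preimages are the points $x\in|L|$ whose barycentric
coordinates agree with those of $y$ on $G$ and satisfy $x_u+x_v=y_w$. If
only one of $G\cup\{u\}$, $G\cup\{v\}$ is a face, there is one such
point. If both are faces, these points form a segment, by
(\ref{eqLink}).
\end{proof}

We need two facts from metric geometry. The first is Gromov's link
criterion together with the Cartan--Hadamard theorem.

\begin{thm}[{\cite[II.4.1, II.5.2, II.5.6]{BH}}]\label{thmCAT}
Let $Y$ be a finite connected simplicial complex of dimension at most $2$.

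{\rm (a)} Suppose that all vertex links have girth at least $6$, and make
the triangles congruent equilateral Euclidean triangles. Then the
universal cover of $Y$ is {\rm CAT}$(0)$. In particular $\pi_2(Y)=0$.

{\rm (b)} Suppose that all vertex links have girth at least $8$, and make
each triangle a hyperbolic triangle with three angles $\pi/4$. Then the
universal cover of $Y$ is a complete {\rm CAT}$(-1)$ space.
\end{thm}

In both cases all edges are given the same length. The second fact is
Reshetnyak's majorization theorem, applied to a triangle.

\begin{thm}[\cite{Reshetnyak}]\label{thmResh}
For every geodesic triangle in a complete {\rm CAT}$(-1)$ space there is
a $1$-Lipschitz map from the solid comparison triangle in the hyperbolic
plane (possibly degenerate) into the space, which takes each side
isometrically onto the corresponding side.
\end{thm}

\section{A proof of Theorem \ref{thmGirth}}\label{secSlices}
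Fix $d\geq 2$, and let $K$ have dimension at most $d$. A \emph{coloring}
is an arbitrary map $\kappa$ from the vertices of $K$ to
$\{1,\dots,d-1\}$. Adjacent vertices may get the same color. The
\emph{slice} of $\kappa$ is the polyhedron
\[
Y(K,\kappa)=\Big\{x\in|K| :\ \sum_{\kappa(v)=i}x_v=\frac1{d-1}
\ \text{ for } i=1,\dots,d-1\Big\}.
\]
Call a face \emph{full} if all $d-1$ colors appear on it. The slice meets
exactly the full faces. It meets a full face $F$ in a product of
simplices, one for each color class of $F$. This cell has dimension
$|F|-(d-1)$, and its faces are the cells of the full subsets of $F$. So
the slice has the following cells.
\begin{itemize}
\item Its vertices are the full $(d-2)$-faces.
\item Its edges are the full $(d-1)$-faces. The two ends of an edge
differ by the exchange of one vertex of $K$.
\item Its $2$-cells are the full $d$-faces. Such a cell is a triangle if
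one color appears three times, and a quadrilateral if two colors appear
twice.
\end{itemize}
Let $G$ be a vertex of the slice. Every face containing $G$ is full. The
edges at $G$ are the faces $G\cup\{x\}$, and the $2$-cells at $G$ are the
faces $G\cup\{x,y\}$. Thus the link of $G$ in the slice is the graph
$\lk(G,K)$.

We triangulate the slice by drawing one diagonal in each quadrilateral.
This yields a simplicial complex, because the union of two opposite
corners of a quadrilateral is the whole $d$-face. There are at most
$2f_d(K)$ triangles, and the link of $G$ becomes a subdivision of
$\lk(G,K)$. In particular, the girth of each vertex link of the slice is
at least the link girth of $K$.

\begin{lem}\label{lemSlice}
Let $f:L\to H$ be a contraction map, where $\dim L\leq d$, and let
$\kappa$ be a coloring of $H$. Then $f$ restricts to a homotopy
equivalence $Y(L,\kappa\circ f)\to Y(H,\kappa)$.
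\end{lem}

\begin{proof}
The barycentric coordinate of $|f|(x)$ at a vertex $a$ is
$\sum_{f(v)=a}x_v$. Hence $Y(L,\kappa\circ f)=|f|^{-1}(Y(H,\kappa))$, and
Lemma \ref{lemFibres} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGirth}]
Let $K$ have link girth at least $6$, and suppose that
$H=\partial\Delta^{d+1}$ is a minor of $K$. By Lemma \ref{lemNormal}
there is a contraction map $f:L\to H$ with $L\subseteq K$. The complex
$H$ has $d+2$ vertices. Give $d-2$ of them the colors $1,\dots,d-2$, one
each, and give the other four the color $d-1$. The slice of this coloring
$\kappa$ is the boundary of a tetrahedron. By Lemma \ref{lemSlice},
$Y(L,\kappa\circ f)$ is homotopy equivalent to $S^2$. Its vertex links
have girth at least $6$, which contradicts Theorem \ref{thmCAT}(a).
\end{proof}

For the corollary we use the standard construction of graphs without
$4$-cycles from Sidon sets, with $d+1$ summands in place of two.

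\begin{proof}[Proof of Corollary \ref{corDense}]
Let $q$ be an odd prime, $\Gamma=\mathbb{F}_q^2$ and
$A=\{(x,x^2):x\in\mathbb{F}_q\}$. The sum of two elements of $A$
determines them up to order, since $x+y$ and $x^2+y^2$ determine $xy$.
Take $d+1$ disjoint copies $\Gamma_0,\dots,\Gamma_d$ of $\Gamma$. Let $K$
be generated by the sets $\{a_0,\dots,a_d\}$ with $a_i\in\Gamma_i$ and
$a_0+\dots+a_d\in A$. It has $(d+1)q^2$ vertices and $q^{2d+1}$ faces of
dimension $d$.

Let $G$ be a $(d-2)$-face, and let $g\in\Gamma$ be the sum of its
vertices. The link of $G$ is bipartite, with $a$ adjacent to $b$ when
$g+a+b\in A$. A $4$-cycle $a,b,a',b'$ would give the relation
\[
(g+a+b)+(g+a'+b')=(g+a+b')+(g+a'+b)
\]
among elements of $A$, forcing $b=b'$ or $a=a'$. So the link girth is at
least $6$, and Theorem \ref{thmGirth} applies. For a general $n$, take
the largest prime $q$ with $(d+1)q^2\leq n$ and add isolated vertices.
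By the prime number theorem, $q^2=(1-o(1))\,n/(d+1)$.
\end{proof}

\section{Arbitrary excluded minors}\label{secAll}
A slice of a general complex $H$ may be aspherical, so the argument above
does not apply to it. Negative curvature gives a substitute: a small
minor forces a small dense subcomplex. The proof uses the straightening
of simplices, as in the Gromov--Thurston bound on simplicial volume
\cite{Gromov}.

\begin{prop}\label{propSmall}
Let $K$ be a $d$-complex of link girth at least $8$, where $d\geq2$, and
let $H<K$ satisfy $H_d(H;\Z_2)\neq0$. Then there is a nonempty set $Z$ of
$d$-faces of $K$ such that $|Z|\leq 8f_d(H)$ and the union of the faces
in $Z$ has at most $|Z|/2+d-2$ vertices.
\end{prop}

\begin{proof}
All homology is taken with coefficients in $\Z_2$. Let $f:L\to H$ be a
contraction map with $L\subseteq K$. Choose a nonzero $d$-cycle $z$ of
$H$, and a coloring $\kappa$ for which some face of $z$ is full. Every
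$d$-face containing a full $(d-1)$-face is full. Hence the full faces of
$z$ form a nonzero $2$-cycle of $Y(H,\kappa)$. Since the slice has
dimension $2$, one of its components $X$ has a nonzero class
$\zeta\in H_2(X)$. By Lemma \ref{lemSlice} there is a homotopy
equivalence $g:X\to Y$ to a component $Y$ of $Y(L,\kappa\circ f)$. Both
$X$ and $Y$ are triangulated as in Section \ref{secSlices}, and $X$ has
$N\leq 2f_d(H)$ triangles.

\smallskip
\emph{Straightening.} Metrize $Y$ as in Theorem \ref{thmCAT}(b). Each of
its triangles has area $\pi/4$. Lift $g$ to a map
$\tilde g:\tilde X\to\tilde Y$ of universal covers, equivariant with
respect to $\pi_1(X)$. We define another equivariant map $\tilde h$. On
vertices it agrees with $\tilde g$. It sends each edge, at constant
speed, to the geodesic joining the images of its ends. From each orbit of
triangles choose one. Map it continuously to the solid comparison
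triangle of the image of its boundary, with constant speed on the sides,
and compose with the map of Theorem \ref{thmResh}. The action on
$\tilde X$ is free, so these choices extend equivariantly.

Geodesics in $\tilde Y$ are unique and depend continuously on their ends.
They give an equivariant homotopy from $\tilde g$ to $\tilde h$. So
$\tilde h$ descends to a map $h:X\to Y$ homotopic to $g$. A hyperbolic
triangle has area less than $\pi$, and $1$-Lipschitz maps do not increase
the $2$-dimensional Hausdorff measure. Therefore $h(X)$ has area at most
$\pi N$.

The class $h_*\zeta=g_*\zeta$ is nonzero. As $\dim Y=2$, it is
represented by a unique simplicial cycle $\eta$. If $h$ misses an
interior point of a triangle, then $h_*\zeta$ comes from the complement
of this point, and the triangle does not occur in $\eta$. So the
triangles of $\eta$ are contained in $h(X)$, and their number is at most
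\[
\frac{\pi N}{\pi/4}=4N\leq 8f_d(H).
\]

\emph{Counting vertices.} Replace $\eta$ by one of its connected
components, which is again a cycle. A diagonal lies in exactly two
triangles, so $\eta$ contains either both halves of a quadrilateral or
neither. Thus $\eta$ consists of the $2$-cells of a nonempty set $Z$ of
full $d$-faces of $L$, with $|Z|\leq 8f_d(H)$.

Let $s$ be the number of vertices of $\eta$. If $G$ is one of them, the
faces of $Z$ containing $G$ give a nonzero $1$-cycle in $\lk(G,K)$. So
there are at least $8$ such faces. A $2$-cell has at most four corners,
whence $8s\leq4|Z|$. The vertices of $\eta$ are $(d-1)$-element sets of
vertices of $K$. The sides of the $2$-cells join them into a connected
graph, in which adjacent sets differ by one exchange. So their union has
at most
\[
(d-1)+(s-1)\leq |Z|/2+d-2
\]
elements. Each face in $Z$ is the union of the corners of its cell, which
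completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAll}]
Let $m=\lfloor n/(d+1)\rfloor$, and choose $d+1$ disjoint sets of $m$
vertices. Define $\varepsilon>0$ by $\binom{d+1}{2}\varepsilon^5=\frac12$,
and put
\[
p=\varepsilon m^{-4/5},\qquad R=m^{1/(4d+4)} .
\]
Select each of the $m^{d+1}$ transversals as a $d$-face, independently
with probability $p$. The expected number of selected faces is
$\varepsilon m^{d+1/5}$. All links of $(d-2)$-faces are bipartite. We
will destroy two kinds of configurations.

The first kind is a cycle of length $\ell\in\{4,6\}$ in the link of a
$(d-2)$-face. The expected number of these is at most
\[
\binom{d+1}{2}m^{d-1}\big((mp)^4+(mp)^6\big)
=\Big(\frac{\varepsilon}{2}+o(1)\Big)m^{d+1/5}.
\]

The second kind is a set of $r$ selected faces, $1\leq r\leq R$, whose
union has at most $v=\lfloor r/2\rfloor+d-2$ vertices. For large $n$ we
have $v\leq R$. There are at most $n^v$ choices of a $v$-element set
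containing the union, and then at most $R^{(d+1)r}$ choices of the faces.
Since $n^{1/2}R^{d+1}p=O(m^{-1/20})$, the expected number of
configurations of this kind is at most
\[
n^{d-2}\sum_{r\geq1}\big(n^{1/2}R^{d+1}p\big)^r=o(n^{d-2}).
\]

Discard one $d$-face from each configuration of either kind. For some
outcome at least $(\varepsilon/2-o(1))m^{d+1/5}$ faces remain. Let $K_n$
be the complex generated by them and by the $n$ vertices. It has link
girth at least $8$ and contains no configuration of the second kind. By
Proposition \ref{propSmall}, every minor $H$ of $K_n$ with
$H_d(H;\Z_2)\neq0$ satisfies $8f_d(H)>R$. This gives (i) and (ii) for a
suitable $c$.
\end{proof}

\section{Spheres with a missing face}\label{secSpheres}
Let $P$ be a triangulated $d$-sphere and $T$ a $d$-simplex on new
vertices. The join $S=\partial T*P$ is a triangulated $2d$-sphere, and
$T$ is a missing face of it. Put
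\[
K(P)=\skel_d(S)\cup\{T\}=\skel_d(T*P).
\]
For $d=2$, Nevo showed that $H(3)<K(P)$ by contracting $P$ to the
boundary of a tetrahedron \cite[\S 3]{Nevo}. In every dimension, such a
contraction of $P$ is also necessary.

\begin{prop}\label{propJoin}
$H(d+1)<K(P)$ if and only if $\partial\Delta^{d+1}<P$.
\end{prop}

\begin{proof}
Let $f:L\to H(d+1)$ be a contraction map with $L\subseteq K(P)$. Then
$T\in L$. Otherwise $L\subseteq S$ would embed in $S^{2d}$, contrary to
\cite[Corollary 1.2]{Nevo}. The set $f(T)$ has at most $d+1$ of the
$2d+3$ vertices of $H(d+1)$. Any $d+2$ of the other vertices span a copy
$B$ of $\partial\Delta^{d+1}$. The complex $f^{-1}(B)$ has no vertex in
$T$, so it is contained in $P$. By Lemma \ref{lemNormal}, $B<P$.

Conversely, let $P'\subseteq P$ have a contraction map onto
$\partial\Delta^{d+1}$. For any complex $Q$, the missing faces of
$\skel_d(T*Q)$ of dimension at most $d$ are missing faces of $Q$. So each
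contraction in the sequence starting from $P'$ remains admissible after
we join with $T$ and take the $d$-skeleton. The sequence ends at
$\skel_d(T*\partial\Delta^{d+1})=H(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSphere}]
We construct, for each $d\geq3$, a polytopal $d$-sphere $P_d$ with $d+7$
vertices such that
\begin{equation}\label{eqPairs}
\text{any two vertices of $P_d$ lie in a common missing face.}
\end{equation}
An edge of a neighborly $4$-polytope is called \emph{universal} if it
forms a triangular face with each of the other vertices. There is a
neighborly simplicial $4$-polytope with $10$ vertices and no universal
edge: Altshuler's sphere $M^{10}_{416}$, realized by Bokowski and
Sturmfels \cite{BS}. Let $P_3$ be its boundary. Any two of its vertices
lie in a missing triangle.

Given $P_d$, choose a vertex $v$ and let $P_{d+1}$ be the simplicial
wedge at $v$. This complex has two vertices $v',v''$ in place of $v$. Its
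missing faces are obtained from those of $P_d$ by replacing $v$, wherever
it occurs, with both $v'$ and $v''$. The wedge of a polytopal sphere is a
polytopal sphere of one dimension more \cite{PB}. Property
(\ref{eqPairs}) passes to the wedge. For the pair $v',v''$ this holds
because $v$ lies in some missing face.

Suppose that $L\subseteq P_d$ had a contraction map onto
$\partial\Delta^{d+1}$. By Lemma \ref{lemFibres}, $H_d(L;\Z_2)\neq0$, and
so $L=P_d$. By (\ref{eqPairs}) no edge of $P_d$ satisfies the Link
Condition, so the map is an isomorphism. This is impossible, as $P_d$ has
more than $d+2$ vertices.

By Proposition \ref{propJoin}, $H(d+1)$ is not a minor of $K(P_d)$.
Finally, $\partial T*P_d$ is the boundary of the free sum of a
$d$-simplex and a $(d+1)$-polytope. This is a simplicial
$(2d+1)$-polytope with $(d+1)+(d+7)$ vertices.
\end{proof}

\section{Lower bounds versus upper bounds}\label{secOpen}
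For a $d$-complex $H$, let $\ex(n,H)$ be the largest number of $d$-faces
in a $d$-complex on $n$ vertices with no $H$ minor.

\begin{itemize}
\item If $d\geq2$ and $H_d(H;\Z_2)\neq0$, then
\[
\Omega(n^{d+1/5})\leq\ex(n,H)\leq O(n^{d+1-\delta})
\]
for some $\delta=\delta(H)>0$. The lower bound is Theorem \ref{thmAll}.
For the upper bound, a stellar subdivision is undone by a contraction
satisfying the Link Condition. So $H$ is a minor of its barycentric
subdivision, which lies in a complete $(d+1)$-partite complex. Now apply
Erd\H{o}s's theorem on complete partite hypergraphs \cite{Erdos}.

\item For $d=2$, Corollary \ref{corDense} has the right order:
$\ex(n,\partial\Delta^3)=\Theta(n^{5/2})$. Indeed, $Cn^{5/2}$ triangles
force a triangulated $2$-sphere \cite{SEB}, and every triangulated
$2$-sphere contracts to $\partial\Delta^3$.

\item In every dimension, $d+\frac12$ is the largest exponent for which
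all slices can be aspherical. A $d$-complex with $C_d\,n^{d+1/2}$
$d$-faces, for $C_d$ large, has a $(d-3)$-face $G$ whose link has more
than $Cn^{5/2}$ triangles. This link is a $2$-complex containing a
sphere, so it is not aspherical. It is the slice of the coloring which
gives each vertex of $G$ a color of its own. A better lower bound thus
needs a different obstruction.
\end{itemize}

\begin{prob}
Determine the exponent of $\ex(n,H(d+1))$. Is it $d+1-o(1)$ as
$d\to\infty$?
\end{prob}

Proposition \ref{propJoin} gives no counterexample for $d=2$, since
$\partial\Delta^3$ is a minor of every $2$-sphere.

\begin{prob}
Decide question {\rm (B)} for triangulated $4$-spheres.
\end{prob}

\end{document}
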